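\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title{Recovering a graph from its hikes: a short proof by deletion of twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hikes of a graph are the words on its oriented simple cycles, in which vertex-disjoint cycles commute. Giscard and Rochet proved that a connected undirected graph other than $K_3$ and $K_{1,5}$ is determined by its poset of hikes. We give a short proof of this theorem, in which their case analysis is replaced by one rule: in the intersection graph of the simple cycles, delete two twins whenever their common neighbors include an induced path on three vertices. For every connected graph but $K_3$, and in whatever order the deletions are made, the result is the line graph.
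\end{abstract}

\section{Introduction}
Closed walks on a graph can be multiplied and factored by means of the partially commutative monoids of Cartier and Foata \cite{CF}, or of Viennot's heaps of pieces \cite{V}. The elements of the resulting monoid were named hikes by Giscard and Rochet \cite{GR}, who asked how much of a graph can be read from the divisibility order on its hikes. For directed graphs much is lost \cite{FGK,GR}. For connected undirected graphs, the main theorem of \cite[\S4.2]{GR} states that nothing is lost, except that $K_3$ and $K_{1,5}$ cannot be told apart.

The proof in \cite{GR}, which is the only one we know of, works in the intersection graph of the simple cycles. It splits this graph into classes of twins and counts the cycles of length two in each class. Three lemmas are needed, according to whether the neighborhood of the class is a clique, whether the class has odd or even size, and whether a class of size four has a neighbor of degree four. The counts yield the line graph, and Whitney's theorem \cite{W} concludes.

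We show that the classes need be neither classified nor counted. The two orientations of a cycle are twins, and they both meet a path with three edges. This configuration is visible in the intersection graph, and \emph{any} pair of twins that displays it can be deleted, since the outcome is the same as if the two orientations of a cycle had been deleted. The line graph is what remains when no such pair is left.

From \cite{GR} we keep the passage to the line graph and the observation that opposite orientations are twins. The triangle met in the proof of Lemma~\ref{lem} also appears there. The new ingredients are the deletion rule and the exchange argument that justifies it. The configuration we look for is $K_5$ minus an edge, one of Beineke's forbidden subgraphs for line graphs \cite{B}. Reducing a graph by merging twins is a familiar device \cite[\S7.3]{C}, used in \cite{GOS} to recognize line graphs of multigraphs; here, however, some twins must be kept. None of these results is needed below.

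Section~\ref{sec:setting} fixes the notation and translates the hike poset into a graph. The theorem is proved in \S\ref{sec:twins}. Like the original proof, ours ends with Whitney's theorem, whose classical proof we recall in \S\ref{sec:whitney} so that the article is self-contained.

\section{General setting}\label{sec:setting}
Throughout, $G$ and $G'$ are finite connected undirected graphs without loops or multiple edges. Each edge is regarded as two opposite arcs, so these are the connected bi-directed digraphs without self-loops of \cite{GR}.

\subsection{Hikes and simple cycles}
Consider words on the arcs of $G$, up to exchanges of consecutive arcs that leave different vertices. A \emph{hike} is such a word which enters each vertex as many times as it leaves it. Hikes multiply by concatenation, and the empty hike is denoted by $1$. We say that $d$ \emph{divides} $h$ if $h=dh'$ for some hike $h'$. The \emph{hike poset} $P_G$ is the set of hikes ordered by divisibility.

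A \emph{simple cycle} is an oriented cycle with no repeated vertex and no base point. Its arcs commute, and their product is a hike. Simple cycles are of two kinds. Those of length two are the \emph{backtracks}, which we identify with the edges $uv$ of $G$. The others are called \emph{long}; a long cycle $c$ has a reverse $\bar c\neq c$ on the same vertices. Two simple cycles \emph{meet} if they have a common vertex.

\subsection{The dependence graph}
The \emph{dependence graph} $\gamma_G$ has the simple cycles of $G$ as its vertices, two distinct cycles being adjacent when they meet. The following observation is made in \cite{GR}; we supply a proof.

\begin{proposition}\label{prop}
The minimal elements of $P_G\setminus\{1\}$ are the simple cycles, and two distinct simple cycles divide a common hike if and only if they are disjoint. Hence $P_G$ determines $\gamma_G$ up to isomorphism.
\end{proposition}

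\begin{proof}
The allowed exchanges preserve the order of the arcs leaving a given vertex, so a hike $h$ has a well-defined \emph{first arc} out of each vertex it visits. A simple cycle divides $h$ exactly when it consists of first arcs of $h$, as these are the arcs that can be moved to the front. If $h\ne1$, following first arcs eventually closes a simple cycle, which divides $h$. Since no simple cycle divides another, the first claim follows. Two simple cycles that divide $h$ and share a vertex are both traced by following first arcs from that vertex, so they are equal. Finally, disjoint cycles $c,c'$ both divide $cc'=c'c$.
\end{proof}

The subgraph of $\gamma_G$ induced by the backtracks is the \emph{line graph} $L(G)$.

\begin{theorem}[Whitney \cite{W}]\label{whitney}
If neither $G$ nor $G'$ is $K_3$ and $L(G)\cong L(G')$, then $G\cong G'$.
\end{theorem}

\section{Reconstruction of undirected graphs from the hike poset}

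\subsection{Deletion of twins}\label{sec:twins}
We now prove the theorem of Giscard and Rochet.

\begin{theorem}\label{main}
If $P_G\cong P_{G'}$, then $G\cong G'$, or else one of the two graphs is $K_3$ and the other is $K_{1,5}$.
\end{theorem}

\begin{remark}
The exception is genuine. Both graphs have five simple cycles, which meet pairwise. Every non-trivial hike is then divisible by exactly one of them, so both posets are the prefix order on words in five letters.
\end{remark}

For a vertex $x$ of any graph, let $N[x]$ consist of $x$ and its neighbors. Distinct vertices $x,y$ are \emph{twins} if $N[x]=N[y]$. Any permutation of a set of mutual twins, extended by the identity, is an automorphism.

\begin{definition}
A pair of twins $\{x,y\}$ is \emph{removable} if $N[x]\setminus\{x,y\}$ contains an induced path on three vertices.
\end{definition}

Call a set $F$ of simple cycles \emph{admissible} if it contains all the backtracks and is closed under reversal, and write $\gamma[F]$ for the subgraph of $\gamma_G$ that it induces.

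\begin{lemma}\label{lem}
Let $G\neq K_3$ and let $F$ be admissible.
\begin{itemize}
\item[i)] If $c\in F$ is long, then $\{c,\bar c\}$ is removable in $\gamma[F]$.
\item[ii)] Deleting any removable pair from $\gamma[F]$ leaves a graph isomorphic to $\gamma[F\setminus\{c,\bar c\}]$ for some long cycle $c\in F$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The cycles $c$ and $\bar c$ are twins, and $G$ has a path with three edges, all meeting $c$. Indeed, take three consecutive edges of $c$ or, if $c$ is a triangle, an edge entering it from outside followed by two of its sides. These three backtracks induce a path in $\gamma[F]$.

ii) Let $\{x,y\}$ be removable, with induced path $p,q,r$ in $N[x]\setminus\{x,y\}$. It suffices to find a long cycle $c\in F$ with $N[c]=N[x]$, for then a permutation of twins carries $\{x,y\}$ to $\{c,\bar c\}$. If $x$ or $y$ is long we are done, so let $x=uv$ and $y=uw$.

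Every edge at $v$ meets $x$ and therefore $y$, so $v$ has no neighbor outside $\{u,w\}$. Likewise $w$ has none outside $\{u,v\}$. Thus a simple cycle through $v$ or $w$ can only be $x$, $y$, $vw$, or an orientation of the triangle $uvw$. As $p$ and $r$ are disjoint, one of them, say $p$, avoids $u$. It meets $x$, so $p=vw$. Now $q$ meets $p$ and differs from $x,y,p$, so $q$ is an orientation of $uvw$. Every simple cycle through $w$ meets $x$, whence $N[q]=N[x]$, and we take $c=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G\neq K_3$. Starting from $\gamma_G$, delete removable pairs one after another until the current graph has none. By ii), every graph obtained is isomorphic to $\gamma[F]$ for some admissible $F$. By i), the last $F$ contains no long cycle. The process therefore ends at a copy of $L(G)$.

Now let $P_G\cong P_{G'}$, so that $\gamma_G\cong\gamma_{G'}$ by Proposition~\ref{prop}. The process depends only on the abstract graph to which it is applied. Hence, if neither $G$ nor $G'$ is $K_3$, then $L(G)\cong L(G')$, and $G\cong G'$ by Theorem~\ref{whitney}. If $G'=K_3$ and $G\ne K_3$, then $\gamma_G\cong K_5$ has no removable pair. So $L(G)\cong K_5=L(K_{1,5})$, and $G\cong K_{1,5}$ by the same theorem.
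\end{proof}

\begin{example}
Let $G$ be a triangle $uvw$ with a pendant edge $uz$, and let $t,\bar t$ be the orientations of the triangle. Then $\gamma_G$ is $K_6$ minus the edge joining $uz$ to $vw$. Any two of the four twins $uv,uw,t,\bar t$ form a removable pair. Even if we delete the two backtracks, we obtain $K_4$ minus an edge. This graph has no removable pair, and it is isomorphic to $L(G)$.
\end{example}

\subsection{From the line graph to the graph}\label{sec:whitney}
For completeness we recall a proof of Whitney's theorem. It follows the argument of Jung \cite{J}; see also \cite[Theorem~8.3]{H}.

\begin{proof}[Proof of Theorem~\ref{whitney}]
We may assume that the graphs have at least two edges. View an isomorphism $\varphi:L(G)\to L(G')$ as a bijection between edge sets. A set of edges that meet pairwise is either a triangle or a \emph{star}, that is, a set of edges with a common vertex.

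Suppose first that $\varphi$ maps a star $\{ab,ac,ad\}$ to a triangle; the case of $\varphi^{-1}$ is symmetric. Every other edge of $G'$ meets zero or two sides of the triangle, so every other edge of $G$ meets zero or two edges of the star. By connectedness, $G$ consists of the star and $k$ of the edges $bc,bd,cd$. The images of these $k$ edges leave the triangle from different corners and meet pairwise, so they share their outer end. Moreover $k\geq1$, because $G'\neq K_3$. Thus each of $G$ and $G'$ is a triangle with a fourth vertex joined to $k$ corners, and $G\cong G'$.

Otherwise $\varphi$ and $\varphi^{-1}$ preserve stars, and hence maximal stars. These correspond bijectively to the vertices of degree at least two. Two such vertices are adjacent exactly when their stars share an edge, and the leaves attached to one of them correspond to the edges of its star that lie in no other maximal star. So the maximal stars, as sets of edges, determine the graph, and $G\cong G'$.
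\end{proof}

\section{Conclusion}
For a connected graph other than $K_3$, one deletion rule leads from the dependence graph to the line graph, whatever choices are made along the way. The argument never requires all the long cycles to be present, since Lemma~\ref{lem} holds for every admissible set. The same rule therefore recovers $L(G)$ from the intersection graph of the simple cycles of length at most $k$, for any $k\geq2$, without knowledge of $k$ or of any length.

\end{document}
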